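\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[The curve criterion for stratified bundles]{A short proof of the curve criterion for regular singular stratified bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

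\begin{document}

\begin{abstract}
Kindler proved that regular singularity of stratified bundles in positive characteristic is stable under pullback and that, over an uncountable field, it is detected by curves. We give a short proof of both theorems, in which one change of variables replaces the desingularization arguments. We also show that curves do not suffice over a countable field.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the regularity of a flat connection on a smooth variety can be read off from its pullbacks to smooth curves. This is a theorem of Deligne \cite[II.4]{Del70}.

Now let $k$ be an algebraically closed field of characteristic $p>0$, and call a smooth, separated $k$-scheme of finite type a \emph{smooth variety}. The role of flat connections on a smooth variety $X$ is played by stratified bundles, that is, $\cO_X$-coherent $\sD_{X/k}$-modules. Gieseker \cite{Gie75} introduced regular singularities for them when $X$ has a good compactification, and Kindler \cite{Kin15} extended the notion to all $X$. The purpose of this note is to give a simpler proof of the following theorem.

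\begin{Theorem}[{\cite[Thm.~1.1]{Kin14}}]\label{thm:curves}
Suppose that $k$ is uncountable. For a stratified bundle $E$ on a smooth variety $X$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ is regular singular.
\item For all smooth $k$-curves $C$ and all $k$-morphisms $\phi:C\to X$, the bundle $\phi^*E$ is regular singular.
\end{enumerate}
\end{Theorem}

If $E$ has finite monodromy, the equivalence holds for every $k$ by \cite[Thm.~8.3]{Kin15}, which builds on \cite{KS10}. Whether uncountability is needed in general is left open in \cite{Kin14}. It is needed, as we show in Proposition~\ref{prop:countable}. For arbitrary $k$ our proof gives the following substitute.

\begin{Corollary}[{\cite[Cor.~1.2]{Kin14}}]\label{cor:anyfield}
For any $k$, condition \textup{(a)} is equivalent to the validity of \textup{(b)} for $E\otimes k'$ on $X_{k'}$, where $k'$ runs through the algebraic closures of the finitely generated extensions of $k$.
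\end{Corollary}

The harder implication in Theorem~\ref{thm:curves} is (a)$\Rightarrow$(b). We prove it in its general form, with no condition on the cardinality of $k$.

\begin{Theorem}[{\cite[Thm.~1.3]{Kin14}}]\label{thm:pullback}
Pullback along any morphism $f:Y\to X$ of smooth varieties takes regular singular stratified bundles to regular singular stratified bundles.
\end{Theorem}

The difficulty lies with morphisms that are not dominant. In \cite{Kin14} it is reduced to closed immersions. For these, a partial compactification of $X$ adapted to $Y$ is built by three successive sequences of blow-ups, the second of which is controlled by a desingularization lemma of Gabber.

We instead deform $f$ to a dominant map. Locally $X$ is a hypersurface, and $f$ is a solution $a$ of its equation. If $t=0$ is a divisor at infinity of $Y$, we substitute $a+t^Nu$ into the equation. For large $N$ the result, suitably normalized, is linear in $u$ modulo $t$. It therefore defines a smooth family which dominates $X$ and contains $f$ as the member $u=0$. The easy dominant case bounds the poles of $E$ on this family, and the bound survives setting $u=0$.

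The substitution is the dilatation familiar from N\'eron's smoothening process \cite[Ch.~3]{BLR90}; what we add is its use as a reduction to the dominant case. Testing regularity at divisorial valuations is standard, see \cite{AB01,KS10}. The dominant case was first treated in Kindler's thesis, and the use of very general transversal curves for (b)$\Rightarrow$(a) is taken from \cite{Kin14}. The argument there estimates only the differential operators transversal to the boundary. Lemma~\ref{lem:transversal}, which uses Gieseker's exponents, supplies the reason why this is enough. From \cite{Kin14,Kin15} we assume only the definitions.

Section~\ref{sec:rs} expresses regular singularity as a bound on pole orders. Theorem~\ref{thm:pullback} is proved in Section~\ref{sec:pullback}, and the statements about curves in Section~\ref{sec:curves}.

\section{Regular singular stratified bundles}\label{sec:rs}

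The material of this section is standard. Everything can be checked on connected components, so we take all varieties to be connected.

\begin{Definition}
Let $X$ be a smooth variety.
\begin{enumerate}[label=(\alph*)]
\item A \emph{stratified bundle} on $X$ is an $\cO_X$-coherent left $\sD_{X/k}$-module. It is locally free over $\cO_X$ by \cite[2.17]{BO78}.
\item A \emph{good partial compactification} of $X$ is a smooth variety $\overline X$ containing $X$ as the complement of a strict normal crossings divisor $D$.
\item A stratified bundle is \emph{regular singular} if on every such $\overline X$ it extends to a $\sD_{\overline X/k}(\log D)$-module which is coherent and torsion free over $\cO_{\overline X}$. Here $\sD_{\overline X/k}(\log D)$ consists of the differential operators preserving all powers of the ideal of $D$.
\end{enumerate}
\end{Definition}

Let $x=(x_1,\dots,x_n)$ be \'etale coordinates on $X$. For $\alpha\in\N^n$ let $\partial_x^{(\alpha)}$ be the differential operator with $\partial_x^{(\alpha)}x^\gamma=\binom{\gamma}{\alpha}x^{\gamma-\alpha}$, and put
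\[
\delta_x^{(\alpha)}=x^\alpha\partial_x^{(\alpha)},\qquad T_x=\sum_\alpha \xi^\alpha\delta_x^{(\alpha)},
\]
where the $\xi_i$ are formal variables. On functions, $T_x$ is a ring homomorphism with $T_x(x_i)=x_i(1+\xi_i)$. For a function $b$ and a section $s$ of a stratified bundle $E$, the Leibniz rule reads $T_x(bs)=T_x(b)T_x(s)$. If $e=(e_1,\dots,e_r)$ is a basis of $E$, we define \emph{the matrices $G_\alpha$ of $E$} by $\delta_x^{(\alpha)}e=eG_\alpha$.

If $f:Y\to X$ is a morphism and $y$ are \'etale coordinates on $Y$, the stratification of $f^*E$ is given by the chain rule
\begin{equation}\label{eq:chain}
T_y(f^*s)=\sum_\alpha\bigl(T_y(f^*x)-f^*x\bigr)^\alpha\, f^*\bigl(\partial_x^{(\alpha)}s\bigr).
\end{equation}
For example, let $Y\subset X$ be obtained by setting $x_{d+1},\dots,x_n$ equal to constants, and let $y=(x_1,\dots,x_d)$. Then the matrices of $E|_Y$ are
\begin{equation}\label{eq:slice}
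H_\beta=G_{(\beta,0)}|_Y,\qquad \beta\in\N^d.
\end{equation}
All of this applies equally to localizations of smooth $k$-algebras. In particular it applies to \emph{function fields}, by which we mean finitely generated extensions of $k$.

A discrete valuation $v$ of a function field $K$, with ring $\cO_v$ and residue field $k(v)$, is \emph{divisorial} if $\cO_v$ is the local ring of a prime divisor $D$ on a normal model of $K$. As $k$ is perfect, we can shrink the model so that it is smooth and has \'etale coordinates $x$ for which $x_1$ generates the ideal of $D$. We call these \emph{coordinates at $v$}. The functions $x_2,\dots,x_n$ are then units of $\cO_v$. So the stalk $\sD_v$ of $\sD(\log D)$ at the generic point of $D$, which depends only on $v$, is the $\cO_v$-span of the $\delta_x^{(\alpha)}$.

\begin{Definition}
A stratified bundle $M$ on $\Spec K$ is \emph{regular at $v$} if it contains a $\sD_v$-stable $\cO_v$-lattice. A family of matrices over $K$ is \emph{$v$-bounded} if the valuations of all their entries have a common lower bound.
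\end{Definition}

For any basis $e$ of $M$ and any coordinates at $v$,
\begin{equation}\label{eq:bounded}
M\text{ is regular at }v\iff\text{the matrices $G_\alpha$ are $v$-bounded}.
\end{equation}
Indeed, the right side says that $\sum_i\sD_ve_i$ is a lattice. Conversely, if $\Lambda$ is a stable lattice, then so is $x_1^{-c}\Lambda$, and this contains $\sum_i\sD_ve_i$ for large $c$.

\begin{Proposition}\label{prop:valuative}
Let $X$ be a smooth variety with function field $K$. A stratified bundle $E$ on $X$ is regular singular if and only if its generic fiber $E_K$ is regular at every divisorial valuation of $K$.
\end{Proposition}

\begin{proof}
Let $E$ be regular singular and $v$ divisorial. If $\Spec K\to X$ extends to $\Spec\cO_v$, the pullback of $E$ to $\cO_v$ is a stable lattice. Suppose that it does not extend. Realize $v$ by a smooth prime divisor $D$, with generic point $\eta$, on a smooth model $\overline U$ so small that $U=\overline U\setminus D$ is an open subset of $X$. Let $\Gamma$ be the closure of the diagonal copy of $U$ in $\overline U\times X$. As $X$ is separated, $\Gamma\setminus U$ lies over $D$. No point of $\Gamma$ lies over $\eta$: its local ring would dominate $\cO_v$ inside $K$, hence equal $\cO_v$, and we would get a map $\Spec\cO_v\to X$. The image of $\Gamma\setminus U$ in $D$ is constructible, so its closure also misses $\eta$. Delete this closure from $\overline U$. Then $U$ is closed in $\overline U\times X$, which means that the scheme $\overline X$ obtained by gluing $X$ and $\overline U$ along $U$ is separated. It is a good partial compactification, and the stalk at $\eta$ of a logarithmic extension of $E$ is a stable lattice.

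Conversely, let $j:X\hookrightarrow\overline X$ be a good partial compactification, and choose a stable lattice $\Lambda_i\subset E_K$ at each generic point $\eta_i$ of the boundary. Let $\overline E\subset j_*E$ consist of the sections whose germ at each $\eta_i$ lies in $\Lambda_i$. This is a quasi-coherent, torsion free extension of $E$, stable under logarithmic operators. To see that it is coherent, assume $\overline X=\Spec A$ and $X=\Spec A[1/t]$, and embed $E(X)$ in some $A[1/t]^m$. After multiplying the embedding by a power of $t$, each $\Lambda_i$ maps into $\cO_{\overline X,\eta_i}^m$. Since $A$ is normal, $\overline E(\overline X)$ then maps into $A^m$.
\end{proof}

\section{Pullback of regular singular stratified bundles}\label{sec:pullback}

In this section $L$ is a function field and $w$ is a divisorial valuation of $L$. We begin with the dominant case.

\begin{Lemma}\label{lem:dominant}
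Let $K\subset L$ be a subfield containing $k$, and let $M$ be a stratified bundle on $\Spec K$ which is regular at every divisorial valuation of $K$. Then $M\otimes_KL$ is regular at $w$.
\end{Lemma}

\begin{proof}
Fix a basis of $M$. We first find \'etale coordinates $x$ of $K$ for which the matrices $G_\alpha$ of $M$ are $w$-bounded. If $w$ is trivial on $K$, any coordinates will do. Otherwise $w|_K$ is a positive multiple of a discrete valuation $v$, and by \eqref{eq:bounded} it suffices to know that $v$ is divisorial.

This is a classical fact due to Zariski (cf.\ \cite[\S8.3]{Liu02}); here is the argument. Let $n=\trdeg_kK$. Elements of $\cO_w$ whose residues are algebraically independent over $k(v)$ are algebraically independent over $K$. Hence
\[
\trdeg_kk(v)\geq\trdeg_kk(w)-\trdeg_KL=n-1.
\]
Choose a uniformizer $z_1$ of $v$ and elements $z_2,\dots,z_n\in\cO_v$ with algebraically independent residues. The $z_i$ form a transcendence basis of $K$, and $v$ is the $z_1$-adic valuation on $k[z_1,\dots,z_n]$. The normalization of $\A^n$ in $K$ is finite over $\A^n$, and the center of $v$ on it lies over the generic point of $z_1=0$. So this center has codimension one, and $v$ is divisorial.

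Now let $y$ be coordinates at $w$. By \eqref{eq:chain}, the matrices $H_\beta$ of $M\otimes_KL$ satisfy
\[
\sum_\beta H_\beta\,\xi^\beta=\sum_\alpha G_\alpha\,\lambda^\alpha,\qquad \lambda_i=\frac{T_y(x_i)}{x_i}-1.
\]
Write $x_i=y_1^j\varepsilon$ with $\varepsilon\in\cO_w^\times$. Then $\lambda_i=(1+\xi_1)^j\,T_y(\varepsilon)/\varepsilon-1$ lies in $\cO_w[[\xi]]$ and has no constant term. Thus each $H_\beta$ is a finite $\cO_w$-linear combination of the $G_\alpha$, and the $H_\beta$ are $w$-bounded.
\end{proof}

The next lemma deforms an arbitrary map to a dominant one.

\begin{Lemma}\label{lem:deform}
Let $R=\cO_w$, with uniformizer $t$, and let $g:\Spec L\to U$ be a $k$-morphism to a smooth variety of dimension $n$. There exist
\begin{itemize}
\item a local ring $S$ of an \'etale $R[u_1,\dots,u_n]$-algebra, with $S/(u_1,\dots,u_n)=R$, and
\item a dominant $k$-morphism $g':\Spec S[1/t]\to U$ whose restriction to $u_1=\dots=u_n=0$ is $g$.
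\end{itemize}
\end{Lemma}

\begin{proof}
We may shrink $U$ around the image of $g$. Locally $U$ is \'etale over $\A^n$, and an \'etale algebra over a ring $B$ is Zariski locally of the form $B[z_0,1/h]/(P)$ with $\partial P/\partial z_0$ invertible \cite[Tag 00UE]{Stacks}. So we may assume that
\[
U=\Spec k[z_0,\dots,z_n,1/h]/(P),
\]
and that $g$ is a point $a\in L^{n+1}$ with $P(a)=0$ and $h(a)\neq0$, at which the partial derivatives $b_i=(\partial P/\partial z_i)(a)$ do not all vanish. Renumber the variables so that $w(b_0)$ is minimal, and let $u=(u_0,\dots,u_n)$. In the substitution $z=a+t^Nu$, the terms of degree $d$ in $u$ acquire the factor $t^{Nd}$. Hence for large $N$,
\[
Q:=\frac{P(a+t^Nu)}{t^Nb_0}\in u_0+\sum_{i=1}^n\frac{b_i}{b_0}u_i+tR[u],
\qquad
\frac{h(a+t^Nu)}{h(a)}\in1+tR[u].
\]
In particular $Q\in R[u]$, and $Q(0)=0$. Let $S$ be the localization of $R[u]/(Q)$ at the maximal ideal $(t,u_0,\dots,u_n)$. The element $\partial Q/\partial u_0$ is a unit of $S$, and $Q(u_0,0,\dots,0)$ is $u_0$ times an element of $1+tR[u_0]$. This gives the first assertion.

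The element $h(a+t^Nu)$ is a unit of $S[1/t]$, so $z\mapsto a+t^Nu$ defines a morphism $g'$ which restricts to $g$. The substitution identifies $L[z]/(P)$ with $L[u]/(Q)$, so $S[1/t]$ is a nonzero localization of $\cO(U)\otimes_kL$. Thus $g'$ is flat, and therefore dominant.
\end{proof}

\begin{Proposition}\label{prop:pullback}
Let $E$ be a regular singular stratified bundle on a smooth variety $X$. For every $k$-morphism $g:\Spec L\to X$, the bundle $g^*E$ is regular at $w$.
\end{Proposition}

\begin{proof}
Let $y=(t,y_2,\dots,y_d)$ be coordinates at $w$. Apply Lemma~\ref{lem:deform} to a neighborhood $U$ of the image of $g$ on which $E$ has a basis. Then $S$ is a local ring of a smooth variety with \'etale coordinates $(y,u_1,\dots,u_n)$, and $t$ is a prime element of $S$. So the $t$-adic valuation $w'$ of $\Frac S$ is divisorial, and these are coordinates at $w'$.

Since $g'$ is dominant, Proposition~\ref{prop:valuative} and Lemma~\ref{lem:dominant} show that the matrices of $g'^*E$ are $w'$-bounded. Their entries lie in $S[1/t]$, hence in $t^{-c}S$ for a single $c$. Set $u_1=\dots=u_n=0$. By \eqref{eq:slice}, the matrices of $g^*E$ have entries in $t^{-c}R$.
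\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
Apply Proposition~\ref{prop:pullback} to the restriction of $f$ to the generic point of $Y$, for all $w$, and conclude by Proposition~\ref{prop:valuative}.
\end{proof}

\section{Checking regular singularity on curves}\label{sec:curves}

Let $v$ be a divisorial valuation of a function field $K$, and let $x=(t,x_2,\dots,x_n)$ be coordinates at $v$. A curve on which $x_2,\dots,x_n$ are constant only sees the operators $\theta_m=\delta_x^{(m,0,\dots,0)}=t^m\partial_t^{(m)}$. We first show that these control all the others.

\begin{Lemma}\label{lem:transversal}
Let $M$ be a stratified bundle on $\Spec K$ with basis $e$. If the matrices of the $\theta_m$, $m\geq0$, are $v$-bounded, then $M$ is regular at $v$.
\end{Lemma}

\begin{proof}
Identities between differential operators can be checked on the monomials $x^\gamma$, on which $\delta_x^{(\alpha)}$ acts by $\binom\gamma\alpha\in\F_p$. So the $\delta_x^{(\alpha)}$ commute, $\theta_m^p=\theta_m$, and the $\F_p$-span of the $\theta_m$ is a ring. By the hypothesis and the Leibniz rule, the $\cO_v$-span $\Lambda$ of all $\theta_me_i$ is a lattice stable under the $\theta_m$. The series $\Theta=\sum_m\theta_m\xi^m$, in one variable $\xi$, satisfies $\Theta t=(1+\xi)t\,\Theta$.

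For $m>0$ we have $\theta_m(\cO_v)\subset t\cO_v$, so the $\theta_m$ act $k(v)$-linearly on $W=\Lambda/t\Lambda$. They are simultaneously diagonalizable, with eigenvalues in $\F_p$. Thus $W$ is a direct sum of eigenspaces of $\Theta$, whose eigenvalues form a finite set $\Sigma\subset1+\xi\F_p[[\xi]]$. As $1+\xi$ has infinite order, there is a $c\geq0$ such that $(1+\xi)^j\Sigma\cap\Sigma=\emptyset$ for all $j>c$.

Fix $\beta\in\N^{n-1}$. The operator $\Delta=\delta_x^{(0,\beta)}$ commutes with $t$ and $\Theta$. By the Leibniz rule there is a least $j\geq0$ with $t^j\Delta\Lambda\subset\Lambda$. If $j>0$, then $t^j\Delta$ induces a nonzero additive map $\rho:W\to W$ with $\Theta\rho=(1+\xi)^j\rho\,\Theta$. Choose an eigenvector $s$ with $\rho(s)\neq0$, say with eigenvalue $\chi$. Then $\rho(s)$ is an eigenvector with eigenvalue $(1+\xi)^j\chi$, so $j\leq c$. Hence
\[
\delta_x^{(m,\beta)}e_i=\Delta\theta_me_i\in t^{-c}\Lambda
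\]
for all $m$, $\beta$ and $i$, and \eqref{eq:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Theorem~\ref{thm:pullback} gives (a)$\Rightarrow$(b). Assume (b), and let $v$ be a divisorial valuation of the function field of $X$. Choose an affine model $\Spec A$ with coordinates $(t,x_2,\dots,x_n)$ at $v$, so that $t=0$ defines the prime divisor $D$ of $v$. Take it so small that $U=\Spec A[1/t]$ is an open subset of $X$ on which $E$ has a basis. Let $G_m$ be the matrix of $\theta_m$.

Write each nonzero entry of each $G_m$ as $t^jb$ with $b\in A\setminus tA$. Only countably many $b$ occur, and none vanishes identically on $D$. Since $k$ is uncountable, there is a point $o\in D(k)$ at which none of them vanishes. Let $\overline C$ be the connected component through $o$ of the fiber of $(x_2,\dots,x_n):\Spec A\to\A^{n-1}$, and let $C=\overline C\cap U$. Then $\overline C$ is a smooth curve with coordinate $t$, and each entry $t^jb$ restricts to a function of order exactly $j$ at $o$.

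By \eqref{eq:slice}, the $G_m|_C$ are the matrices of $E|_C$. They are bounded at $o$ by (b). Therefore the $G_m$ are $v$-bounded. Lemma~\ref{lem:transversal} and Proposition~\ref{prop:valuative} now give (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anyfield}]
Assume the condition on curves. In the proof just given, let $k'$ be an algebraic closure of $k(D)$ and let $o\in D(k')$ be the geometric generic point. No $b$ vanishes at $o$, so the $k'$-curve through $o$ shows in the same way that the $G_m$ are $v$-bounded. Hence $E$ is regular singular.

Conversely, let $E$ be regular singular and let $\phi:C\to X_{k'}$ be a map from a smooth $k'$-curve. Let $o$ be a point of the smooth completion of $C$, and $t$ a uniformizer at $o$. These data descend to a curve $C_0$ over a function field $k_0\subset k'$, and $\phi$ induces $g:\Spec L\to X$ with $L=k_0(C_0)$. The order at $o$ is a divisorial valuation $w$ of $L$ over $k$. Coordinates at $w$ are given by $t$ together with a separating transcendence basis of $k_0/k$. The corresponding $\theta_m$ are $k_0$-linear, so by \eqref{eq:chain} their matrices on $g^*E$ are the matrices of $\phi^*(E\otimes k')$. These are bounded at $o$ by Proposition~\ref{prop:pullback}. We conclude by Proposition~\ref{prop:valuative} over $k'$.
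\end{proof}

We end by showing that Theorem~\ref{thm:curves} is sharp. The example adapts an idea of Battiston \cite[Prop.~5.1]{Bat15}, who constructed a nontrivial family of stratified bundles over a countable field whose closed fibers are all trivial.

\begin{Proposition}\label{prop:countable}
If $k$ is countable, there is a stratified bundle on $X=\Spec k[t^{\pm1},y]$ which is not regular singular, but whose pullback to every smooth $k$-curve is trivial.
\end{Proposition}

\begin{proof}
List the irreducible polynomials of $k[t,y]$ not divisible by $t$ as $h_1,h_2,\dots$, and put
\[
z_i=\bigl(t^{-1}(h_1\cdots h_i)^p\bigr)^{p^i}.
\]
On $E=\cO_Xe_1\oplus\cO_Xe_2$, let the operators of order less than $p^{N+1}$ act componentwise in the basis
\[
e_1,\quad e_2-(z_1+\dots+z_N)e_1.
\]
These operators commute with $p^{N+1}$-th powers, so the rules for different $N$ agree and define a stratification. Any connected curve maps into the zero set of some $h_i$. The pullback of the displayed basis is then independent of $N\geq i$, so it is horizontal by \eqref{eq:chain}.

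On the other hand, for $q=p^N$ we have $\theta_qe_2=\theta_q(z_1+\dots+z_N)e_1$. Here $\theta_qz_N=\binom{-q}{q}z_N=-z_N$ has a pole of order $q$ along $t=0$, and the other terms have poles of smaller order. By \eqref{eq:bounded}, $E$ is not regular at the $t$-adic valuation.
\end{proof}

\end{document}
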